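\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}

\title{Decomposition Thresholds of Partite Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an $r$-uniform hypergraph $F$, let $\delta_F$ be the minimum codegree threshold above which every large $F$-divisible hypergraph decomposes into copies of $F$. Glock, K\"uhn, Lo and Osthus asked whether the known results on $\delta_F$ for bipartite graphs extend to $r$-partite $F$. We prove that $\delta_F\le 1-1/(3\cdot 2^{r-2})$ for every $r$-partite $F$, which is best possible up to a factor $3/2$ in $1-\delta_F$. We also show that $\delta_F=1-2^{1-r}$ whenever the codegrees of $F$ are coprime and every edge of $F$ lies in an octahedron. In particular, this determines the threshold for almost every $r$-partite $F$.
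\end{abstract}

\section{Introduction}

Let $r\ge2$ and let $F$ be an $r$-uniform hypergraph, or \emph{$r$-graph}, with at least one edge. An \emph{$F$-decomposition} of an $r$-graph $G$ is a partition of its edges into copies of $F$. The \emph{degree} of a set of vertices is the number of edges containing it, and the degrees of $(r-1)$-sets are called \emph{codegrees}. For $0\le i<r$ let $d_i$ be the greatest common divisor of the degrees of the $i$-sets in $F$. We call $G$ \emph{$F$-divisible} if, for every $i<r$, the degree of each $i$-set in $G$ is a multiple of $d_i$. This is necessary for an $F$-decomposition.

A central problem in extremal design theory is to decide how dense $G$ has to be for this condition to be sufficient. The \emph{decomposition threshold} $\delta_F$ is the infimum of all $\delta$ such that, for large $n$, every $F$-divisible $r$-graph on $n$ vertices with all codegrees at least $\delta n$ has an $F$-decomposition.

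For bipartite graphs the answer is known. After work of Yuster \cite{Yu} and of Barber, K\"uhn, Lo and Osthus \cite{BKLO}, it was found by Glock, K\"uhn, Lo, Montgomery and Osthus \cite{GKLMO}. The threshold never exceeds $2/3$, however large $F$ is, and it is at most $1/2$ if the degrees of $F$ are coprime. See \cite{GKO} for a survey. Glock, K\"uhn, Lo and Osthus \cite{GKLO} asked for a generalisation to \emph{$r$-partite} $r$-graphs, those whose vertices can be split into $r$ classes so that each edge meets every class.

Much less is known when $r\ge 3$. Following Keevash's proof of the existence of designs \cite{Ke1}, it was shown in \cite{GKLO} that $\delta_F\le 1-c_F$ for some $c_F>0$ depending on $F$. For cliques the best bounds we know of are due to Henderson and Postle \cite{HP}. Piga and Sanhueza-Matamala \cite{PS} proved that long $3$-uniform tight cycles have threshold $2/3$. Lo, Piga and Sanhueza-Matamala \cite{LPS} extended the upper bound to all $r$ and showed that tight paths have threshold $1/2$. To our knowledge it has remained open whether the thresholds of all $r$-partite $r$-graphs are bounded away from $1$. We prove that they are.

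\begin{theorem}\label{main}
Every $r$-partite $r$-graph $F$ satisfies
\[\delta_F\le 1-\frac{1}{3\cdot 2^{r-2}}.\]
\end{theorem}

For $r=2$ this is the sharp bound $2/3$. For most $F$ we can find the threshold exactly. An \emph{octahedron} is a complete $r$-partite $r$-graph with classes of size two. Let us call $F$ \emph{octahedral} if each of its edges lies in an octahedron contained in $F$.

\begin{theorem}\label{exact}
Let $F$ be an $r$-partite $r$-graph. If $d_{r-1}=1$, then
\[\delta_F\le 1-2^{1-r}.\]
If $F$ is octahedral, then
\[\delta_F\ge 1-2^{1-r}.\]
\end{theorem}

Thus $\delta_F=1-2^{1-r}$ for every complete $r$-partite $F$ whose class sizes are at least two and have greatest common divisor $1$. The same holds for almost every $r$-partite $F$. Indeed, take classes of size $m\to\infty$ and include each possible edge with probability $1/2$. A given edge fails to lie in an octahedron with exponentially small probability. There are $m$ codegrees that are independent binomial variables, and a given prime $p\le m$ divides all of them with probability at most $2^{-m}$. So $F$ is almost surely octahedral and has $d_{r-1}=1$.

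We do not obtain a complete classification like the one in \cite{GKLMO}. For $r\ge3$ our results give the supremum of $\delta_F$ over $r$-partite $F$ only up to a factor $3/2$ in its distance from $1$. The hypothesis $d_{r-1}=1$ cannot simply be dropped: in Section \ref{lower} we show that the $3$-uniform octahedron has threshold at least $4/5$.

Both upper bounds come from one statement. An $r$-graph on $n$ vertices is \emph{$(D,\xi)$-rich} if any $D$ or fewer $(r-1)$-sets have at least $\xi n$ common neighbours. Minimum codegree $(1-1/D+\xi)n$ clearly implies this.

\begin{theorem}\label{rich}
Let $F$ be an $r$-partite $r$-graph. Put $D=2^{r-1}$ if $d_{r-1}=1$, and $D=3\cdot2^{r-2}$ otherwise. For every $\xi>0$, every sufficiently large $F$-divisible $(D,\xi)$-rich $r$-graph has an $F$-decomposition.
\end{theorem}

Our starting point is the method by which F\"uredi, Riet and Tyomkyn \cite{FRT} completed partial packings of bipartite graphs. They use the fact that a maximal packing leaves an $F$-free, hence sparse, graph. They cut this graph into stars in such a way that no vertex is overloaded, and complete the stars to copies of $F$ with spare edges. We do the same in links of every size. As a result we need neither a fractional decomposition nor the nibble. The other ideas that we borrow are credited in Section \ref{outline}.

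\section{Notation and basic tools}\label{tools}

From now on $F$ is a fixed $r$-partite $r$-graph with fixed classes, and $D$ is as in Theorem \ref{rich}; in particular $D\ge2^{r-1}$. `Decomposable' always refers to $F$. We identify an $r$-graph $H$ with its set of edges. Put $N=|F|$ and $d_r=1$. Each $d_i$ divides $N$, because $N$ is the sum of the degrees of the $i$-sets that meet each of the first $i$ classes.

Our host graphs have a vertex set $V$ of size $n$, where $n$ is large in terms of all constants. The \emph{link} of $S$ in $H$ is $H(S)=\{e\setminus S: S\subseteq e\in H\}$. We call $H$ \emph{$\theta$-bounded} if all its codegrees are at most $\theta n$. In that case every set $S$ with $|S|<r$ has degree at most $\theta n^{r-|S|}$. Deleting a $\theta$-bounded graph from a $(D,\xi)$-rich one leaves a $(D,\xi-D\theta)$-rich graph.

We need the theorem of Erd\H os \cite{Er} in its supersaturated form \cite{ES}.

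\begin{theorem}\label{erdos}
For all $\beta>0$ and $t$ there is $\beta'>0$ such that, for large $n$, every subset of $V^r$ of size at least $\beta n^r$ contains at least $\beta'n^{rt}$ products $Y_1\times\dots\times Y_r$ of disjoint $t$-sets. In particular, an $r$-graph that avoids a fixed $r$-partite $r$-graph has $o(n^r)$ edges.
\end{theorem}

Let $e=\{x_1,\dots,x_r\}$ be an ordered $r$-set, not necessarily an edge. A \emph{$j$-frame on $e$ in $H$} is a sequence $y_1,\dots,y_j$ of distinct vertices outside $e$ with the following property: for every non-empty $J\subseteq[j]$, replacing $x_i$ by $y_i$ for all $i\in J$ turns $e$ into an edge of $H$. A \emph{frame} is an $r$-frame. To extend a $j$-frame one needs a common neighbour of $2^j$ sets. Hence in a $(D,\xi)$-rich graph every $r$-set has at least $(\xi/2)^rn^r$ frames. Deleting a $\theta$-bounded graph destroys at most $2^r\theta n^r$ of the frames on $e$.

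A \emph{template} is an $r$-graph $T$ together with a set $U\subseteq V(T)$ of \emph{roots} that contains no edge. To \emph{clone} a vertex is to add a new vertex with the same link. A template is \emph{constructible} if it is a subgraph of an $r$-graph built from the edgeless graph on $U$ by steps of two kinds: adding a vertex together with at most $D$ edges through it, and cloning a vertex outside $U$.

\begin{lemma}\label{count}
For every constructible template $(T,U)$ and every $\xi>0$ there is $\beta>0$ such that, in every large $(D,\xi)$-rich $r$-graph, each injection $U\to V$ extends to at least $\beta n^{|V(T)\setminus U|}$ embeddings of $T$.
\end{lemma}

\begin{proof}
The conclusion passes to subgraphs, so we follow the construction. A step of the first kind multiplies the number of embeddings by at least $\xi n/2$. Suppose that there are $m$ non-roots and at least $\beta n^m$ embeddings, and that we clone $v$. The new embeddings correspond to ordered pairs of old ones that differ only at $v$. By the Cauchy--Schwarz inequality there are at least $\beta^2n^{m+1}-n^m$ such pairs.
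\end{proof}

We shall often have to embed many templates at once. A \emph{task} consists of a template $(T,U)$, an injection $\phi:U\to V$ and a family of injective extensions of $\phi$ to $V(T)$. To perform it is to choose one of these extensions. A set $S\subseteq V$ is a \emph{trace} of the task if $S\subseteq\phi(f\cap U)$ for some edge $f$ of $T$. The next lemma is a form of a standard greedy argument.

\begin{lemma}\label{greedy}
For all $C,\beta,\theta>0$ there is $\eta=\eta(C,\beta,\theta)>0$ such that the following holds for large $n$. Tasks are presented one at a time, and may depend on our earlier choices. Each has $|V(T)|\le C$ and offers at least $\beta n^{|V(T)\setminus U|}$ extensions. Whatever we choose, each set $S$ with $|S|<r$ is a trace of at most $\eta n^{r-|S|}$ tasks. Then we can perform all tasks so that the images of the templates are edge-disjoint and their union is $\theta$-bounded.
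\end{lemma}

\begin{proof}
Let $\kappa=\min\{1/2,\ \theta/2,\ \beta/(2^{C+r+2}r!)\}$, let $\theta_j=\kappa^{r-j}$ for $0\le j\le r$, and let $\eta=\theta_0/2^{C+1}$. Write $H$ for the union of the images chosen so far. A $j$-set is \emph{full} if its degree in $H$ is at least $\theta_jn^{r-j}$; so the full $r$-sets are the edges of $H$. Our rule is that a subset of an edge of $T$ which contains a non-root must never be mapped to a full set. This makes the images edge-disjoint.

A task adds at most $2^C$ edges. Once a set is full, its degree grows only in tasks of which it is a trace. So, as long as we obey the rule, every $j$-set with $j<r$ has degree at most $\theta_jn^{r-j}+2^C+2^C\eta n^{r-j}\le2\theta_jn^{r-j}$. In particular $H$ is $\theta$-bounded.

Now let $\sigma$ be a $j$-subset of an edge of $T$ that contains $i<j$ roots. The number of full $j$-sets containing $\phi(\sigma\cap U)$ is at most
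\[\frac{2^r\cdot2\theta_in^{r-i}}{\theta_jn^{r-j}}\le2^{r+1}\kappa n^{j-i}.\]
Summing over $\sigma$, the rule excludes at most $2^Cr!\,2^{r+1}\kappa n^{|V(T)\setminus U|}$ extensions. This is at most half of those offered.
\end{proof}

\section{A primer on signed decompositions}\label{primer}

A \emph{$k$-vector} is a finite integer combination of $k$-sets, and an $r$-graph is regarded as the sum of its edges. Links and degrees extend to vectors by linearity. A vector \emph{involves} the vertices of the sets in its support. We write a set as the product of its vertices, so that two vectors which involve disjoint sets of vertices can be multiplied.

For $k\le r$, a $k$-vector is \emph{divisible} if the degree of every set $S$ with $|S|\le k$ is a multiple of $d_{r-k+|S|}$. For $r$-graphs this is the same as being $F$-divisible. The following facts are immediate, and we shall use them without comment. Links of divisible vectors are divisible. Every multiple of $N$ is divisible. If $k<r$ and $z$ is a divisible $k$-vector that involves neither $a$ nor $b$, then $(a-b)z$ is divisible.

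A $k$-vector is \emph{null} if all sets of size less than $k$ have degree zero. The basic example is a \emph{signed $k$-octahedron} $\prod_{j=1}^k(a_j-b_j)$, where the $2k$ vertices are distinct. Graver and Jurkat \cite{GJ} showed that these generate all others.

\begin{theorem}\label{gj}
Every null $k$-vector on an infinite set $W$ is an integer combination of signed $k$-octahedra on $W$.
\end{theorem}

We also use a special case of a theorem of Keevash \cite[Theorem 3.3]{Ke3}, \cite[Theorem 7.8]{Ke2}.

\begin{theorem}\label{keevash}
If $t$ is a sufficiently large multiple of $N$, then the complete $r$-partite $r$-graph with classes of size $t$ has an $F$-decomposition in which the $j$th class of every copy lies in the $j$th class of the host, for all $j$.
\end{theorem}

Keevash's divisibility condition asks that, for each set $J$ of classes, $t^{r-|J|}$ be an integer combination of the degrees in $F$ of the sets with one vertex in each class of $J$. For $|J|<r$ this holds because these degrees sum to $N$, and for $|J|=r$ it is trivial.

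Fix such a $t\ge|V(F)|$ and call this complete $r$-partite graph $K$. By symmetry, any copy of $F$ whose classes lie in distinct classes of $K$ belongs to an $F$-decomposition of $K$. A \emph{cap} on an $r$-set $e$ is obtained from a copy of $K$ containing $e$ by deleting the edge $e$. So a cap on $e$ differs from $-e$ by a divisible vector. We regard it as a template with root set $e$. By Theorem \ref{erdos}, if $e$ has at least $\beta n^r$ frames in $H$, then this template has at least $\beta'n^{r(t-1)}$ embeddings in $H$.

\section{Upper bound: outline of the proof}\label{outline}

The proof of Theorem \ref{rich} has four steps.

\textbf{Step 1}: Thinning the uncovered graph. In Section \ref{thin} we find a packing whose uncovered graph has small codegrees. This is our version of the star argument of \cite{FRT}.

\textbf{Step 2}: Absorbing one small graph. An \emph{absorber} for $L$ is an $r$-graph $A$, edge-disjoint from $L$, such that both $A$ and $A\cup L$ are decomposable. In Sections \ref{universal} to \ref{absorber} we show that every divisible $L$ has a constructible absorber. The value of $D$ is decided here, by the question of whether any two frames on an $r$-set can be joined by changing one vertex at a time.

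\textbf{Step 3}: Constructing a reserve. In Sections \ref{reserve} and \ref{omni} we find a sparse but rich subgraph, together with one graph that absorbs whatever may be left of it.

\textbf{Step 4}: Completing the decomposition. In Section \ref{complete} we cover the uncovered graph of Step 1 with the help of the reserve.

The plan of Steps 3 and 4, including the use of gadgets in place of edges and of private absorbers, follows the refined absorption of Delcourt and Postle \cite{DP}. Their theorems concern cliques, so we give a direct construction. Embedding absorbers by blowing up vertices goes back to \cite{GKLMO} for graphs and \cite{HP} for hypergraphs. The graphs in Lemma \ref{exchange} are transformers in the sense of \cite{BKLO}. Lemma \ref{booster}, and the passage from a signed decomposition to an absorber, are modelled on \cite{Ke4} and \cite{DKP}. The correction of degrees level by level in Lemma \ref{lattice} is the method of \cite{GJ} and of Wilson \cite{Wi}.

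\section{Thinning the uncovered graph}\label{thin}

\begin{proposition}\label{thinning}
Let $\beta,\theta>0$ and let $n$ be large. If every edge of $G$ has at least $\beta n^r$ frames in $G$, then $G$ contains edge-disjoint copies of $K$ whose removal leaves a $\theta$-bounded graph.
\end{proposition}

\begin{proof}
We may assume that $\theta\le1$. Put each edge of $G$ into a graph $R$ of spare edges, independently with probability $\theta/4$. With high probability $R$ is $\theta/2$-bounded and every edge $e$ of $G$ has at least $2\gamma n^r$ frames in $R$, where $\gamma=\beta(\theta/4)^{2^r}/4$. The second statement follows from the bounded differences inequality, since for each $j\ge1$ there are $O(n^j)$ edges with $j$ vertices outside $e$, and each affects $O(n^{r-j})$ frames.

Let $\eta_{r-1}=\theta/2$ and choose $\eta_{r-2},\dots,\eta_0$ in turn, each sufficiently small. Remove a maximal family of edge-disjoint copies of $K$ from $G\setminus R$, and let $L$ be what is left of $G\setminus R$. By Theorem \ref{erdos} we have $|L|\le\eta_0n^r$.

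We now run rounds $i=1,\dots,r-1$. At the start of round $i$, every $(i-1)$-set has degree at most $\eta_{i-1}n^{r-i+1}$ in $L$. Each round will delete from $R$ a $\gamma/(r2^r)$-bounded graph, so every edge of $G$ always has at least $\gamma n^r$ frames in $R$.

Suppose that in round $i$ some set $S=\{x_1,\dots,x_i\}$ has degree greater than $\eta_in^{r-i}$ in the current $L$. Then there are at least $\eta_i\gamma n^r$ sequences $(y_1,\dots,y_r)$ such that $\{x_1,\dots,x_i,y_{i+1},\dots,y_r\}$ is an edge of $L$ and $y_1,\dots,y_i$ is an $i$-frame on it in $R$. By Theorem \ref{erdos} there are at least $\beta_in^{rt-i}$ embeddings of $K$ with $x_j$ in the $j$th class, in which the edges containing $S$ lie in $L$ and all other edges lie in $R$. Here $\beta_i>0$ depends only on $\eta_i$, $\gamma$ and $K$.

Offer these embeddings as a task whose roots are mapped to $S$ and whose template consists of the edges of $K$ that miss at least one root. When it has been performed, delete from $L$ the edges of the chosen copy that contain $S$. Repeat this while such a set $S$ exists, and update $R$ at the end of the round.

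Every trace $S'$ of such a task is a proper subset of $S$, and the task deletes an edge of $L$ containing $S'$. Hence $S'$ is a trace of at most $\eta_{i-1}n^{r-|S'|}$ tasks. As $\eta_{i-1}$ is small, Lemma \ref{greedy} allows us to use edge-disjoint parts of $R$ whose union is $\gamma/(r2^r)$-bounded.

After the last round $L$ is $\theta/2$-bounded, and so is the unused part of $R$.
\end{proof}

\section{Construction of a universal hypergraph}\label{universal}

This section and the next two are devoted to the following statement.

\begin{proposition}\label{abs}
Let $L$ be a non-empty divisible $r$-graph and let $U=V(L)$. Then $L$ has an absorber $A$ such that $(A,U)$ is a constructible template and every edge of $A$ meets $U$ in a subset of an edge of $L$.
\end{proposition}

Call a set \emph{allowed} if its intersection with $U$ lies in an edge of $L$. We shall find $A$ inside a countable $r$-graph $\Gamma$ on a vertex set $U\cup Y$, where $Y$ is disjoint from $U$, with the following properties.

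\begin{itemize}
\item[(a)] All edges of $\Gamma$ are allowed, none lies inside $U$, and every finite subgraph is constructible with root set $U$.
\item[(b)] Any $D$ or fewer allowed $(r-1)$-sets have infinitely many common neighbours in $Y$.
\item[(c)] For every finite set $W$ of vertices there are disjoint, arbitrarily large sets $C_y\subseteq Y\setminus W$, for $y\in W\cap Y$, such that an edge inside $W$ remains an edge when any of its vertices $y\in Y$ are replaced by members of the corresponding sets $C_y$.
\end{itemize}

To obtain $\Gamma$, start from the edgeless graph on $U$. At each step either add a common neighbour of at most $D$ allowed $(r-1)$-sets, or clone a vertex outside $U$. Arrange the steps so that every possible step is taken infinitely often. No step adds an edge among existing vertices, and (a) and (b) are clear. For (c), take the clones of the vertices of $W\cap Y$ one after another, at later and later steps. We refer to the members of $C_y$ as \emph{clones} of $y$.

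A \emph{new} vertex will mean a vertex of $Y$ outside an arbitrary finite set fixed in advance, which includes all vertices chosen so far. Until the end of Section \ref{absorber}, frames and caps on a set $e$ are taken in $\Gamma$, and their vertices outside $e$ are required to lie in $Y$. By (b) and (c), every allowed $r$-set has a frame and a cap whose other vertices are new.

Two $j$-frames on the same ordered set are \emph{adjacent} if they differ in exactly one coordinate. They are \emph{connected} if they are joined by a sequence of $j$-frames in which consecutive members are adjacent.

\begin{lemma}\label{connected}
Any two $(r-1)$-frames on an allowed $r$-set are connected. If $D=3\cdot2^{r-2}$, then so are any two frames.
\end{lemma}

\begin{proof}
We show by induction that $j$-frames are connected if $j=1$ or $3\cdot2^{j-2}\le D$. The case $j=1$ is trivial. For $j\ge2$, two adjacent $(j-1)$-frames impose $2^{j-1}$ conditions each on a $j$th vertex, and $2^{j-2}$ of these conditions are shared. By (b) they can be extended by the same vertex. Moreover, any two extensions of one $(j-1)$-frame are adjacent. So a sequence of adjacent $(j-1)$-frames lifts to a sequence of adjacent $j$-frames with prescribed ends. Finally, $3\cdot2^{r-3}\le2^{r-1}\le D$.
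\end{proof}

\section{The lattice of copies}\label{lat}

A \emph{box} is a sequence of disjoint finite sets $B_1,\dots,B_r$, each meeting $Y$, all of whose transversals are edges of $\Gamma$. By (c), the classes of a box can be enlarged by any number of new vertices. A copy of $F$ is \emph{solid} if its classes lie in distinct classes of some box. Let $\Lambda$ be the group of vectors generated by the solid copies.

\begin{lemma}\label{lattice}
Every divisible $r$-vector supported on $\Gamma$ belongs to $\Lambda$.
\end{lemma}

\begin{proof}
We first find some members of $\Lambda$. Take a box, a number $0\le i\le r$, and a signed $i$-octahedron $O=\prod_{j\le i}(a_j-b_j)$ with $a_j,b_j\in B_j$. Let $I$ be an $i$-subset of an edge of $F$. Enlarge the box and embed $F$ so that the $j$th vertex of $I$ goes to $a_j$ or to $b_j$, while all other vertices go to fixed new vertices. In the signed sum of these $2^i$ solid copies, the edges that do not contain $I$ cancel. Hence
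\begin{equation}\label{diff}
O\cdot F(I)\in\Lambda,
\end{equation}
where the link $F(I)$ lies in the last $r-i$ classes. For $i=r$ this says that
\begin{equation}\label{top}
\text{every signed $r$-octahedron in a box belongs to $\Lambda$.}
\end{equation}
For $i=r-1$ the link is a set of vertices in the last class, and by \eqref{top} each of them can be replaced by any $c\in B_r$. Thus $|F(I)|\,Oc\in\Lambda$ for every $I$, and therefore
\begin{equation}\label{next}
Oc\in\Lambda\quad\text{if $i=r-1$, $c\in B_r$ and $d_{r-1}=1$.}
\end{equation}

For a frame $y$ on an allowed set $e=\{x_1,\dots,x_r\}$ put $O(e,y)=\prod_{j\le r}(x_j-y_j)$. We claim that
\begin{equation}\label{key}
O(e,y)-O(e,y')\in\Lambda\quad\text{for any two frames $y,y'$ on $e$.}
\end{equation}
If $D=3\cdot2^{r-2}$, then by Lemma \ref{connected} we may assume that $y$ and $y'$ are adjacent. The difference is then a signed $r$-octahedron in a box, and \eqref{top} applies. Otherwise $d_{r-1}=1$. By \eqref{next} we have $y_r\prod_{j<r}(x_j-y_j)\in\Lambda$, so
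\[O(e,y)\equiv x_r\prod_{j<r}(x_j-y_j)\pmod\Lambda.\]
By Lemma \ref{connected} it suffices to compare the right-hand sides for two adjacent $(r-1)$-frames. Their difference is $Ox_r$, where $O$ is a signed $(r-1)$-octahedron each of whose pairs meets $Y$, and all sets in $Ox_r$ are edges. Take a new common neighbour of the $2^{r-1}$ sets in $O$ and put it in a class with $x_r$. This gives a box, so $Ox_r\in\Lambda$ by \eqref{next}. This proves \eqref{key}.

Now let $z$ be divisible and supported on $\Gamma$. Choose a new vertex $u^*$ for each $u\in U$. Substituting $u=(u-u^*)+u^*$ gives
\[z=\sum_{S\subseteq U}z_S,\qquad z_S=z(S)^*\prod_{u\in S}(u-u^*),\]
where $z(S)^*$ is the link $z(S)$ with every $u\in U$ replaced by $u^*$. Only allowed sets $S$ contribute. Each $z_S$ is divisible and is a vector on $S\cup Y$, all of whose subsets are allowed.

Fix $S$. We make $z_S$ null by subtracting members of $\Lambda$ on $S\cup Y$. Suppose that $i<r$ and that all sets of size less than $i$ already have degree zero. The degrees of the $i$-sets then form a null $i$-vector whose coefficients are multiples of $d_i$. By Theorem \ref{gj} it is an integer combination of vectors $d_iO$, where $O$ is a signed $i$-octahedron on $S\cup Y$. Since $a-b=(a-y)-(b-y)$, we may assume that every pair of $O$ meets $Y$. Choose new vertices $c_{i+1},\dots,c_r$, where $c_r$ is a common neighbour of the $2^i$ sets in $Oc_{i+1}\cdots c_{r-1}$. The pairs of $O$ and these singletons form a box. In the vector \eqref{diff} the sets of size less than $i$ have degree zero, and the degrees of the $i$-sets form the vector $|F(I)|\,O$. An integer combination of these vectors, over all $I$, gives $d_iO$. So we can make the degrees of all $i$-sets zero as well.

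Once $z_S$ is null, it is a combination of signed $r$-octahedra on $S\cup Y$, by Theorem \ref{gj}. Let $\prod_j(a_j-b_j)$ be one of them. Choose a new common neighbour $y_1$ of the $2^{r-1}$ sets that have one vertex in each pair but the first, and write $a_1-b_1=(a_1-y_1)-(b_1-y_1)$. In each of the two resulting octahedra do the same with the second pair, and so on. We end with a signed sum of vectors $\prod_j(x_j-y_j)$. In each of them, every set that contains some $y_j$ is an edge, as one sees by looking at the largest such $j$.

Thus, modulo $\Lambda$, the vector $z$ is an integer combination of vectors $O(e,y)$. Those with $e\in\Gamma$ lie in $\Lambda$ by \eqref{top}. If $e\notin\Gamma$, then $e$ has coefficient zero in $z$, in every member of $\Lambda$, and in every $O(e',y)$ with $e'\ne e$. So the coefficients of the vectors $O(e,y)$ for this $e$ sum to zero, and \eqref{key} shows that $z\in\Lambda$.
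\end{proof}

\section{Construction of an absorber}\label{absorber}

The copies given by Lemma \ref{lattice} overlap. We separate them by means of two constructions.

\begin{lemma}\label{exchange}
Let $P$ and $P'$ be edge-disjoint caps on an edge $e$ of $\Gamma$. There is a finite $T\subseteq\Gamma$, each of whose edges contains a new vertex, such that $T\cup P$ and $T\cup P'$ are decomposable.
\end{lemma}

\begin{proof}
Order $e=\{x_1,\dots,x_r\}$ so that $x_r\in Y$. Picking a vertex outside $e$ from each class of $P$ gives a frame $y$, and in the same way $P'$ gives a frame $y'$. By Lemma \ref{connected} their initial $(r-1)$-frames are connected. All the sets required by the $(r-1)$-frames along the way are edges containing $x_r$, and so is $e$. Hence a clone of $x_r$ extends each of these $(r-1)$-frames to a frame. We obtain frames $y=y^0,\dots,y^m=y'$ with $m\ge1$, in which consecutive members are adjacent.

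Apply (c) to a set $W$ that contains these frames and all earlier vertices. Let $P_k$ be a cap on $e$ made of clones of the vertices of $y^k$, using different clones for different $k$. Consider two consecutive caps in the sequence $P,P_0,\dots,P_m,P'$, and let $P_k$ be one of them. For each $j$ form a $t\times t$ array with $x_j$ in the corner, whose first row and first column are the $j$th classes of the two caps. Fill the other places with clones of $y^k_j$ that are used nowhere else. The frames from which the two caps come are equal or adjacent, so by (c) every transversal of the $r$ arrays other than $e$ is an edge of $\Gamma$.

Choosing one row in each array gives a copy of $K$, and these copies partition the transversals. The same is true for columns. Let $T'$ consist of the transversals that lie in the vertex set of neither cap. Then $T'$ together with either one of the two caps is a union of edge-disjoint copies of $K$.

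The arrays of this pair meet those of any other pair only inside the vertex set of one of its two caps. So the graphs $T'$ are edge-disjoint from each other and from all the caps. Let $T$ be the union of all the graphs $T'$ and of $P_0,\dots,P_m$. Joining each $T'$ to the cap before it decomposes $T\cup P$, and joining it to the cap after it decomposes $T\cup P'$.
\end{proof}

\begin{lemma}\label{booster}
Let $F_0$ be a solid copy of $F$. There are a finite $T\subseteq\Gamma$ and caps $P_f$ on the edges $f\in F_0$, all pairwise edge-disjoint, such that $T$ and $T\cup\bigcup_fP_f$ are decomposable and each of their edges contains a new vertex.
\end{lemma}

\begin{proof}
Let $p>|V(F)|$ be a prime and assign distinct elements $\alpha_u\in\mathbb F_p$ to the vertices $u$ of $F_0$. Let $\Omega$ be the blow-up of $F_0$ in which each $u$ is replaced by the vertices $(u,a)$, $a\in\mathbb F_p$. Identify $(u,0)$ with $u$ and let the other vertices be new vertices of an enlarged box containing $F_0$. Then $\Omega\subseteq\Gamma$.

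Each polynomial $g$ over $\mathbb F_p$ gives an induced copy of $F$ in $\Omega$, on the vertices $(u,g(\alpha_u))$. By interpolation, the polynomials of degree less than $r$ give a decomposition of $\Omega$, and it contains $F_0$. The monic polynomials of degree $r$ give a second decomposition, any two members of which share fewer than $r$ vertices. For $f\in F_0$, let $F_f$ be the member given by $\prod_{u\in f}(x-\alpha_u)$. It meets $V(F_0)$ exactly in $f$.

Using further new vertices of the box, different for each $f$, extend $F_f$ to a copy $K_f$ of $K$. Put $P_f=K_f\setminus\{f\}$ and $T=\Omega\setminus\bigcup_fF_f$. These graphs are edge-disjoint, because the $F_f$ are induced in $\Omega$ and any two of the $K_f$ share fewer than $r$ vertices. The second decomposition shows that $T$ is decomposable. Also
\[T\cup\bigcup_fP_f=(\Omega\setminus F_0)\cup\bigcup_f(K_f\setminus F_f),\]
and each graph on the right is decomposable.
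\end{proof}

\begin{proof}[Proof of Proposition \ref{abs}]
Take edge-disjoint caps on the edges of $L$, and let $L'\subseteq\Gamma$ be their union. Then $L\cup L'$ is decomposable, so $L'$ is divisible. By Lemma \ref{lattice}, $L'$ is a sum of \emph{positive} solid copies minus a sum of \emph{negative} ones, with repetitions allowed.

Apply Lemma \ref{booster} to each of these copies in turn. We call the resulting graphs $T$ \emph{boosters}, and give each booster and its caps the sign of the copy. Take also an \emph{extra} cap with new vertices on each edge of $L'$. On every edge of $\Gamma$, the number of positive caps equals the total number of negative and extra caps. Pair them up accordingly, and apply Lemma \ref{exchange} to each pair in turn to obtain a \emph{transformer}. Let $A'$ be the union of all boosters, all transformers, and all positive, negative and extra caps. Since new vertices were used at each stage, these graphs are edge-disjoint from each other and from $L'$.

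To decompose $A'$, take each positive booster with its caps, each negative booster alone, and each transformer with its negative or extra cap. To decompose $A'\cup L'$, take each positive booster alone, each negative booster with its caps, each transformer with its positive cap, and each edge of $L'$ with its extra cap.

Hence $A=A'\cup L'$ is decomposable, and so is $A\cup L=A'\cup(L'\cup L)$. The remaining assertions follow from (a).
\end{proof}

\section{Construction of a reserve}\label{reserve}

Let $G$ be a $(D,\xi)$-rich $r$-graph on $V$, and let $q$ be a large constant, to be chosen in the next section. Give each vertex a uniformly random \emph{label} in $\Z_q^D$, independently. The vertices with a given label form a \emph{group}, and the label of a set is the sum of the labels of its vertices. By Chernoff's inequality we may assume that each group has at most $2n/q^D$ vertices and contains at least $\xi n/(2q^D)$ common neighbours of any $D$ or fewer $(r-1)$-sets.

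Let $X$ consist of all $r$-subsets of $V$ whose label has a zero coordinate. Then $X$ is $(2D/q)$-bounded. Given at most $D$ sets of size $r-1$, there is a label whose $j$th coordinate cancels that of the $j$th set, for every $j$. Therefore
\begin{equation}\label{xrich}
G\cap X\text{ is }(D,\xi/(2q^D))\text{-rich.}
\end{equation}

We next split the divisible vectors on $X$ into pieces of bounded size. Order each group linearly. For $0\le i\le r$, a \emph{spine} of length $i$ is a set $s$ of $i$ disjoint pairs, each consisting of two vertices of one group at distance at most $4r+1$ in its order. Write $O_s$ for the signed $i$-octahedron on these pairs, with either sign. All sets in $O_s$ have the same label $g_s$.

For each spine $s$ of length $i<r$ choose, uniformly and independently, a set $B_s$ that is disjoint from $s$ and has $2r$ vertices in every group. For $i=r$ put $B_s=\emptyset$. The \emph{cell} of $s$ consists of those members of $X$ that have one vertex in each pair of $s$ and their other $r-i$ vertices in $B_s$. A cell is \emph{small} if $i=r$ and \emph{large} otherwise; cells of different spines are counted separately. Each $r$-set lies in at most $C_1=(16r+4)^r$ cells, since the spine is determined by a subset of the $r$-set and a partner for each of its vertices. Note that $C_1$ does not depend on $q$.

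We may assume that
\begin{equation}\label{large}
\text{the union of the large cells has codegrees }O(\sqrt n).
\end{equation}
Indeed, fix an $(r-1)$-set $\sigma$ and suppose that $\sigma\cup\{v\}$ lies in the large cell of $s$. If $v\in B_s$, then $\sigma$ meets every pair of $s$, which leaves $O(1)$ spines. Otherwise $\sigma$ meets all pairs of $s$ but one, which leaves $O(n)$ spines, and $\sigma$ also meets $B_s$. The last event has probability $O(1/n)$, independently for different spines. So it occurs more than $\sqrt n$ times with probability $e^{-\Omega(\sqrt n)}$. As every cell has $O(1)$ members, \eqref{large} follows by a union bound.

\begin{lemma}\label{cells}
Every divisible $r$-vector supported on $X$ is a sum of divisible vectors, each supported on one cell.
\end{lemma}

\begin{proof}
Say that a vector \emph{fits} $g\in\Z_q^D$ if, for every set in its support, the label of that set plus $g$ has a zero coordinate. If $z$ fits $g$, then the link $z(u)$ fits the sum of $g$ and the label of $u$.

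We first claim that a divisible $k$-vector $z$ that fits $g$ is a sum of divisible $k$-vectors that fit $g$, each of which involves only vertices involved in $z$, and at most $2k$ of them from each group. We use induction on $k$, the case $k=0$ being trivial, and then on the number of vertices involved. Suppose that $z$ involves more than $2k$ vertices of some group, and let $u$ be one of them. By induction we can split $z(u)=\sum_lz_l$ as in the claim, with at most $2k-2$ vertices from each group in $z_l$. Choose $u_l\neq u$ in the group of $u$, involved in $z$ but not in $z_l$. The vectors $(u-u_l)z_l$ have the required form, and $z-\sum_l(u-u_l)z_l$ involves fewer vertices than $z$. The claim follows.

Now let $s$ be a spine of length $i$. Let $z$ be a divisible $(r-i)$-vector that fits $g_s$, involves no vertex of $s$, and involves at most $2r$ vertices of each group. We show by downward induction on $i$ that $O_sz$ is a sum as in the lemma. By the claim, the case $i=0$ is all we need.

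If $z$ involves only vertices of $B_s$, as it does when $i=r$, then $O_sz$ is divisible and supported on the cell of $s$. Otherwise let $z$ involve $a\notin B_s$. Choose $a'\in B_s$ in the group of $a$ and not involved in $z$. Renaming $a$ as $a'$ preserves our assumptions on $z$, and changes $O_sz$ by $O_s(a-a')z(a)$. At most $4r$ vertices of the group belong to $s$ or are involved in $z(a)$. So we can walk from $a$ to $a'$ in steps of length at most $4r+1$ while avoiding them. By telescoping, $O_s(a-a')z(a)$ is a signed sum of vectors $O_{s'}z(a)$ with spines $s'$ of length $i+1$, and the induction hypothesis applies to these. After finitely many renamings $z$ involves only vertices of $B_s$.
\end{proof}

\section{Absorbing the reserve}\label{omni}

\begin{proposition}\label{omniabs}
There is a constant $q$, depending only on $F$ and $\xi$, for which there exists $A\subseteq G\setminus X$ with the following properties. The graph $X\cup A$ is $\xi/(2D)$-bounded. If $L\subseteq G\cap X$ and $A\cup L$ is divisible, then $A\cup L$ is decomposable.
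\end{proposition}

\begin{proof}
We describe $A$ first and embed it afterwards. On each $e\in X$ place one \emph{spare} cap and, for each cell containing $e$, a further $N-1$ caps that \emph{belong} to this cell. Let $m(e)\le NC_1$ be the total number of caps on $e$. We define two kinds of \emph{bundles}.
\begin{itemize}
\item[(i)] Take a cell and a non-zero divisible vector $z$ supported on it, with coefficients $z_e\in\{0,\dots,N-1\}$. For each $e$ select $z_e$ of the caps on $e$ that belong to this cell. The union of the selected caps is the bundle of $z$.
\item[(ii)] For $e\in X$, the union of any non-empty set of caps on $e$ whose size is a multiple of $N$ is a bundle.
\end{itemize}
A cap on $e$ differs from $-e$ by a divisible vector, so every bundle is divisible. Give each bundle its own absorber from Proposition \ref{abs}. Let $A$ be the union of all caps and absorbers, which are to be edge-disjoint.

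Suppose that $L\subseteq G\cap X$ and that $A\cup L$ is divisible. Each $e\in L$ forms a copy of $K$ with its spare cap. The absorbers are decomposable, so the union of the remaining caps is divisible. Hence so is the vector $w=\sum_{e\in X}m(e)e-L$, which counts these caps. By Lemma \ref{cells} we can write $w$ as a sum of divisible vectors, one for each cell. Reduce their coefficients modulo $N$ and remove the corresponding bundles of the first kind. The number of caps left on each $e$ is now a multiple of $N$, so these caps, if there are any, form a bundle of the second kind. Each of the bundles we have used is decomposable together with its absorber, and the other absorbers are decomposable alone. Thus $A\cup L$ is decomposable.

It remains to embed $A$. Put $\theta=\xi/(10D)$. We shall have $2D/q\le\theta$, and we shall use four rounds, each of which takes a $\theta$-bounded graph from the unused part of $G\setminus X$. So $X\cup A$ will be $\xi/(2D)$-bounded, and the unused part is always $(D,\xi/2)$-rich. By Section \ref{primer} and Lemma \ref{count}, every cap or absorber of bounded size then has a positive proportion of all possible embeddings available, as Lemma \ref{greedy} requires.

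Call a bundle \emph{large} if it is of the first kind and comes from a large cell, and \emph{small} otherwise. There is a constant $C_2$, depending only on $F$, such that a small bundle has at most $C_2$ vertices and each cap lies in at most $C_2$ small bundles. The same holds for large bundles with a constant $C_3$ that depends also on $q$. In each case only finitely many absorber templates are needed. We choose $\theta_1\le\theta$ small in terms of $F$ and $\xi$, then $q$ large in terms of $\theta_1$, and then $\theta_2\le\theta_1$ small in terms of $q$. Now we apply Lemma \ref{greedy} four times. Below, $S$ is any set of size less than $r$.

First embed the caps that belong to large cells. By \eqref{large}, $S$ is a trace of $o(n^{r-|S|})$ tasks, so the union can be made $\theta_2$-bounded. Secondly embed the other caps. Here $S$ is a trace of at most $NC_1(2D/q)n^{r-|S|}$ tasks, so by the choice of $q$ the union can be made $\theta_1$-bounded.

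Thirdly embed the absorbers of the small bundles. By Proposition \ref{abs}, every trace lies in an edge of the bundle concerned. So $S$ is a trace of at most $2C_2\theta_1n^{r-|S|}$ tasks, and by the choice of $\theta_1$ the union can be made $\theta$-bounded. Finally embed the absorbers of the large bundles. Now $S$ is a trace of at most $C_3\theta_2n^{r-|S|}$ tasks, and by the choice of $\theta_2$ the union can again be made $\theta$-bounded.
\end{proof}

\section{Completing the decomposition}\label{complete}

Let $G$ be divisible and $(D,\xi)$-rich, and take $q$, $X$ and $A$ as in Proposition \ref{omniabs}. Let $\eta>0$ be small in terms of $F$, $\xi$ and $q$. The graph $G\setminus(X\cup A)$ is $(D,\xi/2)$-rich. By Proposition \ref{thinning} we can remove edge-disjoint copies of $K$ from it so that an $\eta$-bounded graph $L_0$ is left.

By \eqref{xrich}, every edge of $L_0$ has at least $\beta n^{r(t-1)}$ labelled caps in $G\cap X$, where $\beta>0$ does not depend on $\eta$. Lemma \ref{greedy} gives edge-disjoint caps in $G\cap X$ on all edges of $L_0$. Each of them forms a copy of $K$ with its edge.

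Let $L$ be the unused part of $G\cap X$. The graph $A\cup L$ has been obtained from $G$ by removing copies of $K$, so it is divisible. By Proposition \ref{omniabs} it is decomposable. This proves Theorem \ref{rich}, and with it Theorem \ref{main} and the upper bound in Theorem \ref{exact}.

\section{Lower bound}\label{lower}

Let $F$ be octahedral. We construct a divisible $r$-graph with codegrees close to $(1-2^{1-r})n$ that has an edge lying in no octahedron, and hence in no copy of $F$.

Label $V$ with the elements of $\mathbb F_2^{r-1}$, using all labels as equally as possible. Let $G_0$ consist of the $r$-sets whose labels have non-zero sum. Its codegrees are $(1-2^{1-r})n-O(1)$. Every edge of $G_0$ has $\Omega(n^r)$ frames in $G_0$, obtained by choosing $y_j$ with the same label as $x_j$. Let $M$ consist of $N$ disjoint $r$-sets, all of whose vertices have label $0$.

No edge $e=\{x_1,\dots,x_r\}$ of $M$ lies in an octahedron of $G_0\cup M$. Suppose otherwise, and let $y_1,\dots,y_r$ be the opposite vertices. Their labels are linearly dependent, so those with indices in some non-empty set $J$ sum to zero. Replacing $x_j$ by $y_j$ for $j\in J$ gives an edge with sum zero, which must be another member of $M$. Hence $J=[r]$ and all the $y_j$ have label $0$. But then $\{y_1,x_2,\dots,x_r\}$ lies neither in $G_0$ nor in $M$, a contradiction.

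Next we arrange divisibility. Let $x_1,x_1',x_2,\dots,x_r$ be distinct vertices with label $0$, and let $y_2,\dots,y_r$ have linearly independent labels. The null vector $(x_1-x_1')\prod_{j\ge2}(x_j-y_j)$ is equal to $(x_1-x_1')x_2\cdots x_r$ plus a vector supported on $G_0$. By changing one vertex at a time, we see that the difference of any two members of $M$ is congruent, modulo divisible vectors, to a vector supported on $G_0$. Since $|M|=N$, the same is true of $M$ itself. So there is a vector $w$, supported on $O(1)$ edges of $G_0$ and with coefficients in $\{0,\dots,N-1\}$, such that $M-w$ is divisible. Place $w_e$ caps in $G_0$ on each edge $e$, all edge-disjoint, and let $B$ be their union. Then $M\cup B$ is divisible.

Let $\theta>0$. By Proposition \ref{thinning}, $G_0\setminus B$ has a decomposable subgraph $G_1$ that misses only a $\theta$-bounded part of it. The graph $M\cup B\cup G_1$ is divisible, has codegrees at least $(1-2^{1-r}-2\theta)n$, and is not decomposable. This completes the proof of Theorem \ref{exact}.

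Our second construction is an analogue of Taylor's example for $C_4$; see \cite{BKLO,GKO}.

\begin{proposition}\label{octa}
If $F$ is the $3$-uniform octahedron, then $4/5\le\delta_F\le5/6$.
\end{proposition}

\begin{proof}
The upper bound is Theorem \ref{main}. For the lower bound, label $V$ as equally as possible with the elements of $\Z_5$, and let $G_0$ consist of the triples with non-zero sum. Call an edge \emph{red} if its sum is $\pm1$.

Every octahedron in $G_0$ has an even number of red edges. Indeed, its edges have sums $a+\sum_{j\in J}c_j$ for $J\subseteq[3]$, where we may assume that $c_j\in\{0,1,2\}$. If some $c_j$ is zero, the sums come in equal pairs. Otherwise $1$ and $2$ cannot both occur among the $c_j$, since the sums would then cover $\Z_5$. So the $c_j$ are equal, and the sums are the four non-zero residues, with multiplicities $1,3,3,1$ in some order. The two red multiplicities have an even total.

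Let $e$ be a triple of vertices with label $0$. Take eight octahedra containing $e$ that are otherwise vertex-disjoint. In the first, let all other vertices have label $1$, and in the remaining seven let them have label $2$. Delete $e$, and call the union of what is left $B$. Then $B\subseteq G_0$, and $B$ is divisible because $8e$ is. It has $3+7\cdot4$ red edges, which is an odd number.

Given $\theta>0$, use Proposition \ref{thinning} to find a decomposable $G_1\subseteq G_0\setminus B$ with codegrees at least $(4/5-\theta)n$. Then $B\cup G_1$ is divisible and has an odd number of red edges, so it is not decomposable.
\end{proof}

\section{Outlook}

The constant $3\cdot2^{r-2}$ was needed only for the second assertion of Lemma \ref{connected}, where we used no information about $G$ except that it is rich. A codegree condition says more, and we do not know how to exploit this. The supremum of $\delta_F$ over all $r$-partite $F$ is $2/3$ for $r=2$, and lies between $4/5$ and $5/6$ for $r=3$. In both cases it exceeds $1-2^{1-r}$, but the examples rely on small cyclic groups. So we ask: \textbf{is the supremum equal to $1-2^{1-r}$ for all large $r$?} A natural first problem is to decide whether the lower bound in Proposition \ref{octa} is sharp.

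If some edge of $F$ lies in no octahedron, the threshold may be smaller than $1-2^{1-r}$, as the results on tight paths and cycles in \cite{LPS,PS} show. Bipartite graphs have only three possible thresholds. Is the set of thresholds of $r$-partite $r$-graphs finite for every $r$?

\begin{thebibliography}{99}

\bibitem{BKLO} B. Barber, D. K\"uhn, A. Lo and D. Osthus, Edge-decompositions of graphs with high minimum degree, \emph{Adv. Math.} 288 (2016), 337--385.

\bibitem{DKP} M. Delcourt, T. Kelly and L. Postle, A short proof of the existence of $K_q^r$ absorbers, preprint.

\bibitem{DP} M. Delcourt and L. Postle, Refined absorption: a new proof of the existence conjecture, preprint, 2024.

\bibitem{Er} P. Erd\H os, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.

\bibitem{ES} P. Erd\H os and M. Simonovits, Supersaturated graphs and hypergraphs, \emph{Combinatorica} 3 (1983), 181--192.

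\bibitem{FRT} Z. F\"uredi, A.-E. Riet and M. Tyomkyn, Completing partial packings of bipartite graphs, \emph{J. Combin. Theory Ser. A} 118 (2011), 2463--2473.

\bibitem{GKLMO} S. Glock, D. K\"uhn, A. Lo, R. Montgomery and D. Osthus, On the decomposition threshold of a given graph, \emph{J. Combin. Theory Ser. B} 139 (2019), 47--127.

\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo and D. Osthus, Hypergraph $F$-designs for arbitrary $F$, arXiv:1706.01800.

\bibitem{GKO} S. Glock, D. K\"uhn and D. Osthus, Extremal aspects of graph and hypergraph decomposition problems, in \emph{Surveys in Combinatorics 2021}, Cambridge Univ. Press, 235--266.

\bibitem{GJ} J. E. Graver and W. B. Jurkat, The module structure of integral designs, \emph{J. Combin. Theory Ser. A} 15 (1973), 75--90.

\bibitem{HP} C. Henderson and L. Postle, On the hypergraph Nash-Williams' conjecture, arXiv:2512.04071.

\bibitem{Ke1} P. Keevash, The existence of designs, arXiv:1401.3665.

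\bibitem{Ke2} P. Keevash, The existence of designs II, arXiv:1802.05900.

\bibitem{Ke3} P. Keevash, Coloured and directed designs, arXiv:1807.05770.

\bibitem{Ke4} P. Keevash, A short proof of the existence of designs, \emph{Ann. of Math.}, to appear.

\bibitem{LPS} A. Lo, S. Piga and N. Sanhueza-Matamala, Cycle decompositions in $k$-uniform hypergraphs, \emph{J. Combin. Theory Ser. B} 167 (2024), 55--103.

\bibitem{PS} S. Piga and N. Sanhueza-Matamala, Cycle decompositions in $3$-uniform hypergraphs, \emph{Combinatorica} 43 (2023), 1--36.

\bibitem{Wi} R. M. Wilson, Signed hypergraph designs and diagonal forms for some incidence matrices, \emph{Des. Codes Cryptogr.} 17 (1999), 289--297.

\bibitem{Yu} R. Yuster, The decomposition threshold for bipartite graphs with minimum degree one, \emph{Random Structures Algorithms} 21 (2002), 121--134.

\end{thebibliography}

\end{document}
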